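# The t-matrix and the exact equation of state of dilute fermions in simulated Rashba gauge fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rashba spin-orbit coupling gives the kinetic and interaction energies of a dilute three-dimensional Fermi gas the same density dependence, so lowering the density does not make the gas weakly interacting. We prove that the two-body t-matrix nevertheless controls the many-body ground state. For every bounded, repulsive, finite-range interaction, a Landau functional built from the zero-energy t-matrix fixes the low-density energy within a factor of three. Under an explicit stability condition it gives the energy exactly, to all orders in the coupling, and the momentum distribution tends to a sharp Fermi torus. The condition holds for every such central potential with $\kappa a\le 0.14$, where $\kappa$ is the Rashba coupling and $a$ the scattering length. At large $\kappa a$ the formula can fail, because a deformed torus has lower energy.

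## I. Introduction

Laser-induced gauge fields make it possible to impose spin-orbit coupling on neutral atoms [1,2]. With a coupling of the Rashba form, the single-particle energy is minimal on a ring of radius $\kappa$, and a dilute Fermi sea is a thin torus around this ring. At density $\rho$ its kinetic energy per unit volume is

$$e_0=\frac{\pi}{m\kappa}\,\rho^2. \tag{1}$$

The interaction energy is also of order $\rho^2$. Their ratio therefore stays finite as $\rho\to0$, and the usual reason for trusting a two-body effective interaction in a dilute Fermi gas is absent.

The two-body problem is well understood. Yang and Sachdev [3] and Gopalakrishnan *et al.* [4] found logarithmic renormalizations in models with one dispersion branch. Ozawa and Baym [5] kept both branches, showed that the ultraviolet logarithms cancel, and summed the ladder diagrams for fermions. They later completed the sum for bosons and inserted it into mean-field theory [6]. Maldonado-Mundo *et al.* [7] used the fermionic t-matrix to expand the energy of the repulsive gas through second order in the coupling. Deformed Fermi seas have been proposed in two dimensions [8]. Without spin-orbit coupling, where the interaction is a small correction to the Fermi energy, the low-density expansion has been proved by Lieb, Seiringer, and Solovej [9] and by Giacomelli *et al.* [10]. We know of no corresponding result for the Rashba gas.

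We show here that the ladder sum is exact for the many-body energy. If $\Gamma(\theta)$ is the antisymmetrized t-matrix of two fermions on the ring at relative angle $\theta$, then, under a stability condition given below,

$$\lim_{\rho\to0}\frac{e(\rho)}{\rho^2}=\frac{\pi}{m\kappa}+\frac12\int_0^{2\pi}\frac{d\theta}{2\pi}\,\Gamma(\theta). \tag{2}$$

We also bound the energy from both sides at arbitrary coupling. The physical reason for Eq. (2) is that different parts of the ring act as a large number of flavors, which suppresses density fluctuations even at finite coupling.

The proof adapts three known devices: completion of the square with cubic fermion operators [10], Lévy-Leblond's division of the particles into two groups [11], and the positive-density Lieb-Thirring inequality of Frank *et al.* [12], which builds on Rumin's method [13]. We derive each in the form needed.

## II. Fermions with Rashba interaction

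We consider $N=\rho\Omega$ fermions with two internal states in a periodic cube of volume $\Omega$, with $\hbar=1$. The Hamiltonian is $\mathcal H=\mathcal K+\mathcal V$, where

$$\mathcal K=\sum_{\mathbf p}\psi^\dagger_{\mathbf p}h(\mathbf p)\psi_{\mathbf p},\qquad h(\mathbf p)=\frac{p^2+\kappa^2}{2m}+\frac{\kappa}{m}\,\boldsymbol\sigma\cdot\mathbf p_\perp . \tag{3}$$

The two branches are $\epsilon_\pm=[(p_\perp\pm\kappa)^2+p_z^2]/2m$. The lower one has spinor $u_{\mathbf p}=(1,-e^{i\phi})/\sqrt2$ and annihilation operator $\alpha_{\mathbf p}=u^\dagger_{\mathbf p}\psi_{\mathbf p}$, with $\phi$ the azimuth of $\mathbf p$. Below the energy $\kappa^2/2m$ the density of states is constant, $m\kappa/2\pi$.

The pair interaction $V$ is any bounded nonnegative operator on antisymmetric functions of the relative coordinate $\mathbf r$ and the two spins. We assume that it acts only within $r\le R$ and is invariant under joint rotations of space and spin about the $z$ axis. In a state $\Psi$,

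$$\langle\mathcal V\rangle=\sum_{\mathbf q}\|V^{1/2}\Xi_{\mathbf q}\Psi\|^2,\qquad \Xi_{\mathbf q}(\mathbf r)=\frac1{\sqrt{2\Omega}}\sum_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}\psi_{\mathbf q/2-\mathbf k}\psi_{\mathbf q/2+\mathbf k}. \tag{4}$$

The pair field $\Xi$ has four spin components, and the norm includes the integral over $\mathbf r$. We write $e(\rho)$ for the ground-state energy per volume as $\Omega\to\infty$. All statements hold for the upper and lower limits alike.

We will divide the modes into $\rho_L\Omega$ *low* modes in the lower branch and the remaining *high* modes, so that $\Xi=\Xi^{LL}+\Xi^{LH}+\Xi^{HH}$. The Pauli principle bounds every field built from low modes:

$$\Big\|\Omega^{-1/2}\sum_{\mathbf p\ {\rm low}}F(\mathbf p)e^{i\mathbf p\cdot\mathbf x}\alpha_{\mathbf p}\Big\|^2\le\rho_L\sup|F|^2. \tag{5}$$

Parseval's identity in the center-of-mass coordinate then gives

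$$\sum_{\mathbf q}\|\Xi^{LL}_{\mathbf q}\Psi\|_R^2\le C\rho_LN\|\Psi\|^2,\qquad \sum_{\mathbf q}\|\Xi^{LH}_{\mathbf q}\Psi\|_R^2\le C\rho_L\langle\Psi,\mathcal N_H\Psi\rangle. \tag{6}$$

Here $\mathcal N_H$ counts high particles, and the subscript restricts the integral to $r\le R$. Constants $C$ never depend on $\rho$ or $\Omega$.

## III. t-matrix

Two lower-branch particles with total momentum $\mathbf q=\mathbf p+\mathbf p'$ and relative momentum $\mathbf k_0=(\mathbf p-\mathbf p')/2$ have the wave function

$$w_{\mathbf p\mathbf p'}(\mathbf r)=\big(e^{i\mathbf k_0\cdot\mathbf r}u_{\mathbf p}\otimes u_{\mathbf p'}-e^{-i\mathbf k_0\cdot\mathbf r}u_{\mathbf p'}\otimes u_{\mathbf p}\big)/\sqrt2 . \tag{7}$$

Thus $\Xi^{LL}_{\mathbf q}=\Omega^{-1/2}\sum w_{\mathbf p\mathbf p'}\alpha_{\mathbf p'}\alpha_{\mathbf p}$, summed over unordered low pairs. The kinetic energy of a pair is $K_{\mathbf q}(\mathbf k)=h(\mathbf q/2+\mathbf k)\otimes1+1\otimes h(\mathbf q/2-\mathbf k)$. For $\mathbf p,\mathbf p'$ on the ring at relative angle $\theta$, we define

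$$\Gamma(\theta)=\inf_\varphi\big\{\langle\varphi,K_{\mathbf q}\varphi\rangle+\|V^{1/2}(w-\varphi)\|^2\big\}, \tag{8}$$

where $\varphi$ is antisymmetric and in $H^1$. This function is even, nonnegative, and bounded.

For $0<\theta<\pi$, the lowest eigenvalue of $K_{\mathbf q}(\mathbf k)$ vanishes only at $\pm\mathbf k_0$, where two displaced rings cross transversally. Hence, locally uniformly in $\mathbf q$,

$$\|K_{\mathbf q}(\mathbf k)^{-1}\|\le C\sum_\pm|\mathbf k\mp\mathbf k_0|^{-2}. \tag{9}$$

These singularities are integrable, and square-integrable functions supported in $r\le R$ have bounded Fourier transforms. Therefore $A_{\mathbf q}=V^{1/2}K_{\mathbf q}^{-1}V^{1/2}$ is bounded and norm continuous in $\mathbf q$. Minimizing Eq. (8) with $K_{\mathbf q}+\delta$ in place of $K_{\mathbf q}$ and letting $\delta\downarrow0$ gives

$$\Gamma=\langle V^{1/2}w,(1+A_{\mathbf q})^{-1}V^{1/2}w\rangle=\max_y\big\{2\,{\rm Re}\langle V^{1/2}y,w\rangle-\langle y,(1+A_{\mathbf q})y\rangle\big\}. \tag{10}$$

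The first expression is the sum of ladder diagrams, with both branches included. It is continuous on $0<\theta<\pi$.

To compare with Ref. [5], take the regularized contact interaction $V=g_0|\chi\rangle\langle\chi|$ in the spin singlet $|0\rangle$. Here $g_0>0$, and $\chi=R^{-3}\chi_1(r/R)\ge0$ has unit integral. Define $a$ by $m/4\pi a=1/g_0+\int m\hat\chi^2k^{-2}\,d^3k/(2\pi)^3$. Then Eq. (10) gives

$$\Gamma=\frac{4\pi a}{m}\,\frac{\hat\chi(k_0)^2\sin^2(\theta/2)}{1+\kappa aS},\qquad S=\frac{4\pi}{m\kappa}\int\!\frac{d^3k}{(2\pi)^3}\,\hat\chi^2\Big[\langle0|K_{\mathbf q}^{-1}|0\rangle-\frac m{k^2}\Big]. \tag{11}$$

If $\vartheta$ is the azimuthal angle between the intermediate momenta, the singlet has weight $(1-\cos\vartheta)/4$ in each equal-branch state and $(1+\cos\vartheta)/4$ in each mixed state. The bracket is $O(k^{-4})$, so as $\kappa R\to0$, $S$ tends to the function $f+g$ of Ref. [5]. Equation (11) is thus their fermionic t-matrix, with the direct and exchange terms added.

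We can now state the results. Angular integrals are taken with the measure $d\phi/2\pi$. Let $\Gamma_l=\int\Gamma(\theta)\cos l\theta$, and define

$$\mathcal E_c=\inf_{\nu\ge0,\ \int\nu=1}\Big\{c\,\frac{\pi}{m\kappa}\int\nu^2+\frac12\iint\Gamma(\phi-\phi')\nu(\phi)\nu(\phi')\Big\}. \tag{12}$$

For $c=1$ this is the Landau energy of a torus whose cross section is proportional to $\nu(\phi)$. **For every interaction $V$ as above,**

$$\tfrac13\mathcal E_1\le\mathcal E_{1/3}\le\liminf_{\rho\to0}\frac{e(\rho)}{\rho^2}\le\limsup_{\rho\to0}\frac{e(\rho)}{\rho^2}\le\mathcal E_1 . \tag{13}$$

**If in addition**

$$\inf_l\Gamma_l>-c_*\frac{2\pi}{m\kappa},\qquad c_*=\frac1{(1+\sqrt3)^2}, \tag{14}$$

**then Eq. (2) holds.** In that case the occupations $n_{\mathbf p\pm}$ of the two branches in any ground state obey

$$\lim_{\rho\to0}\limsup_{\Omega\to\infty}\frac1N\sum_{\mathbf p,\pm}\big|n_{\mathbf p\pm}-\Theta\big(\mu-\epsilon_\pm(\mathbf p)\big)\big|=0,\qquad\mu=\frac{2\pi\rho}{m\kappa}. \tag{15}$$

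The first inequality in Eq. (13) follows from $\Gamma\ge0$. In the next two sections we prove the rest, using units $2m=\kappa=1$.

## IV. Upper bound

Fix a smooth positive $\nu$ of unit mean; such functions suffice in Eq. (12). We first work in a periodic cube of side $\ell=\rho^{-3/5}$, with $\Omega=\ell^3$. This cube is much larger than the Fermi wavelength, yet it rarely contains a colliding pair.

Let $\Phi$ be the Slater determinant filling the modes with $\epsilon_-\le4\pi\rho\,\nu(\phi)$, which are the low modes in this section. Since $\ell\sqrt\rho\to\infty$, sums over them converge to integrals. The particle number is $[1+o(1)]\rho\Omega$, the angular distribution tends to $\nu$, and the kinetic energy is $E_0=[1+o(1)]\,2\pi\rho^2\Omega\int\nu^2$.

To each occupied pair we assign a function $\varphi_{\mathbf p\mathbf p'}$. If the pair's angle is within $\delta$ of $0$ or $\pi$, we take $\varphi=0$. Otherwise we choose $\varphi$ to bring the expression in Eq. (8) below $\Gamma+\delta$. We require $\hat\varphi$ to be smooth, compactly supported, and zero when $\mathbf q/2\pm\mathbf k$ is near the ring. Such functions are dense in $H^1$, because the ring has measure zero. By continuity and compactness, a finite list independent of $\rho$ serves all pairs.

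The trial state is $\Psi=\Phi-\Phi_2$, with

$$\Phi_2=\frac1{\sqrt2\,\Omega}\sum_{\rm pairs}\sum_{\mathbf k}\hat\varphi_{\mathbf p\mathbf p'}(\mathbf k)\,\psi^\dagger_{\mathbf q/2+\mathbf k}\psi^\dagger_{\mathbf q/2-\mathbf k}\,\alpha_{\mathbf p'}\alpha_{\mathbf p}\Phi . \tag{16}$$

Different pairs leave different holes and give orthogonal terms. Hence $\|\Phi_2\|^2\le CN^2/\Omega=O(\rho^{1/5})$, and

$$\langle\Psi,\mathcal K\Psi\rangle\le E_0\|\Psi\|^2+\Omega^{-1}\sum_{\rm pairs}\langle\varphi,K_{\mathbf q}\varphi\rangle+o(\rho^2\Omega).$$

For the interaction, we sort $\Xi_{\mathbf q}\Psi$ into orthogonal parts by the number of high particles. The part with none is $\Omega^{-1/2}\sum(w-\varphi)\alpha_{\mathbf p'}\alpha_{\mathbf p}\Phi$, with $\varphi$ periodized. The other parts are $-\Xi^{LH}_{\mathbf q}\Phi_2$ and $-\Xi^{LL}_{\mathbf q}\Phi_2$. By Eq. (6) they contribute at most $C\rho N\|\Phi_2\|^2=o(\rho^2\Omega)$. Adding the two energies reproduces Eq. (8) pair by pair:

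$$\frac{\langle\mathcal H\rangle}{\rho^2\Omega}\le2\pi\int\nu^2+\frac12\iint\Gamma\nu\nu+O(\delta)+o(1). \tag{17}$$

The same calculation gives $\sum_{\mathbf q}\|\Xi_{\mathbf q}\Psi\|_R^2\le C\rho^2\Omega$.

We pass to the thermodynamic limit by a standard construction [14]. Let $d=\rho^{-11/20}$. Choose a real $b(\mathbf x)$, supported in a cube of side $\ell+d$, with $\sum_{\mathbf n\in\mathbb Z^3}b(\mathbf x+\ell\mathbf n)^2=1$ and $|\nabla b|\le C/d$. Multiplying the periodic wave function by $\prod_ib(\mathbf x_i)$ preserves its norm.

The kinetic energy rises by at most $CN/d^2$, because the terms linear in $\nabla b$ cancel in the sum over $\mathbf n$. For $r\le R$ we have $b(\mathbf X+\mathbf r/2)b(\mathbf X-\mathbf r/2)=b(\mathbf X)^2+O(R/d)$, and $\sum_{\mathbf n}b^4\le1$. The interaction therefore rises by at most $C\rho^2\Omega/d$. Both changes are $o(\rho^2\Omega)$.

We fill a large volume with copies of this state, separated by corridors wider than $R$. Their energies add, and the density changes by a factor $1+o(1)$. Since $h,V\ge0$, removing particles cannot raise the ground-state energy, so we may start from a slightly higher density. Letting $\delta\to0$ proves the upper bound in Eq. (13).

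## V. Lower bound

Let $\Psi$ be a normalized ground state. The upper bound gives $\langle\mathcal K\rangle\le C\rho^2\Omega$. Call a mode low if its energy is at most $\lambda$, and let $N_H(\lambda)=\langle\mathcal N_H\rangle$. Since $\sum_n2^n\rho\,N_H(2^n\rho)\le2\langle\mathcal K\rangle$, for every integer $M$ one of the values $\lambda=2^n\rho$ with $M<n\le2M$ satisfies

$$\lambda N_H\le C\rho^2\Omega/M. \tag{18}$$

We fix this $\lambda$, so that $\rho_L\le C\lambda$. Constants do not depend on $M$. In this section $o(\rho^2\Omega)$ refers to the successive limits $\Omega\to\infty$, $\rho\to0$, $M\to\infty$, and $o(\Omega)$ refers to the first limit alone.

### A. Replacing the interaction by the t-matrix

We use the pair operators $P_{\mathbf q}[F]=\Omega^{-1/2}\sum_{\mathbf p+\mathbf p'=\mathbf q}F(\mathbf p,\mathbf p')\alpha_{\mathbf p'}\alpha_{\mathbf p}$, summed over ordered low pairs. If $F$ is smooth when both momenta are near the ring, then

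$$\sum_{\mathbf q}\|P_{\mathbf q}[F]\Psi\|^2\le\begin{cases}C\lambda N&\text{in general,}\\ C\lambda^2N&\text{if $F=0$ when both lie on the ring.}\end{cases} \tag{19}$$

To see this, cut $F$ off smoothly and write it as an absolutely convergent Fourier integral. Each Fourier component gives a product of two displaced low fields, to which Eq. (5) and Parseval's identity apply. In the second case $F$ is a sum of smooth functions multiplied by $p_\perp-1$, $p_z$, $p'_\perp-1$, or $p'_z$. Each of these factors is at most $\sqrt\lambda$ and can be absorbed into one field.

For $0<q_\perp<2$, exactly one pair of ring momenta has sum $\mathbf q_\perp$. Denote their angles by $\phi_\pm$, with $0<\phi_+-\phi_-<\pi$, and their wave function by $w_{\mathbf q}$. Put $s(\mathbf p,\mathbf p')={\rm sgn}\sin(\phi-\phi')$ and $B_{\mathbf q}=P_{\mathbf q}[s/2]$.

Let $y_{\mathbf q}$ be a smooth function of $\mathbf q_\perp$, with compact support in this annulus and values in the two-particle space, and set $t_{\mathbf q}=V^{1/2}y_{\mathbf q}$. Expanding a square gives

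$$\langle\mathcal V\rangle\ge\sum_{\mathbf q}\Big[2\,{\rm Re}\langle t_{\mathbf q}B_{\mathbf q}\Psi,\Xi_{\mathbf q}\Psi\rangle-\|y_{\mathbf q}\|^2\|B_{\mathbf q}\Psi\|^2\Big]. \tag{20}$$

We treat the three parts of $\Xi$ in turn.

*Two low particles.* On the ring, $w_{\mathbf p\mathbf p'}=s\,w_{\mathbf q}$. By Eq. (19), $\Xi^{LL}_{\mathbf q}$ may be replaced by $w_{\mathbf q}B_{\mathbf q}$ with a total error $C\lambda^{3/2}N$.

*One high particle.* By the Schwarz inequality and Eq. (6), this term is at least $-\eta\sum\|t_{\mathbf q}\|^2\|B_{\mathbf q}\Psi\|^2-C\lambda N_H/\eta$, for any $\eta>0$.

*Two high particles.* Label the high modes by $1,2$, with annihilation operators $c_i$, spinors $u_i$, and energies $\epsilon_i>\lambda$. With $\mathbf q=\mathbf p_1+\mathbf p_2$ and $\mathbf k=(\mathbf p_1-\mathbf p_2)/2$, define

$$t_{12}=\frac{\langle e^{i\mathbf k\cdot\mathbf r}u_1\otimes u_2,t_{\mathbf q}\rangle}{\sqrt\Omega}=-t_{21},\qquad z_{12}=\frac{\sqrt2\,t_{12}}{\epsilon_1+\epsilon_2},\qquad X_1=\sum_2z_{12}c_2^\dagger B_{\mathbf q}.$$

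Adding the kinetic energy of the high modes to this part of Eq. (20), we obtain

$$\sum_1\epsilon_1c_1^\dagger c_1+\frac1{\sqrt2}\sum_{1,2}\big(t_{12}c_1^\dagger c_2^\dagger B_{\mathbf q}+{\rm h.c.}\big)=\sum_1\epsilon_1\big[(c_1+X_1)^\dagger(c_1+X_1)-X_1^\dagger X_1\big]. \tag{21}$$

This is at least $-\sum_1\epsilon_1\{X_1^\dagger,X_1\}$, where

$$\{X_1^\dagger,X_1\}=\sum_2|z_{12}|^2B^\dagger_{\mathbf q}B_{\mathbf q}+\sum_{2,2'}z_{12}\bar z_{12'}\,c_2^\dagger[B_{\mathbf q},B^\dagger_{\mathbf q'}]c_{2'} . \tag{22}$$

The first sum gives $B^\dagger_{\mathbf q}B_{\mathbf q}$ the coefficient $\sum|t_{12}|^2/(\epsilon_1+\epsilon_2)$. This is a Riemann sum with denominators above $2\lambda$, and it converges uniformly in $\mathbf q$ as $\Omega\to\infty$. Since $K_{\mathbf q}=K_{\mathbf q_\perp}+q_z^2/2$, its limit is at most $\langle y_{\mathbf q},A_{\mathbf q_\perp}y_{\mathbf q}\rangle$.

For the second sum, let $d_{\mathbf q\mathbf p}=\Omega^{-1/2}s(\mathbf p,\mathbf q-\mathbf p)\alpha_{\mathbf q-\mathbf p}$, with both momenta low. Then

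$$[B_{\mathbf q},B^\dagger_{\mathbf q'}]=\sum_{\mathbf p}d_{\mathbf q\mathbf p}d^\dagger_{\mathbf q'\mathbf p}-\delta_{\mathbf q\mathbf q'}\beta_{\mathbf q},$$

with numbers $\beta_{\mathbf q}\ge0$. The second sum is therefore at most $\sum_{\mathbf p}Z^\dagger_{1\mathbf p}Z_{1\mathbf p}$, where $Z_{1\mathbf p}=\sum_2\bar z_{12}d^\dagger_{\mathbf q\mathbf p}c_2$.

The function $s\,t_{\mathbf p+\mathbf p'}(\mathbf r)$ is smooth in $\mathbf p,\mathbf p'$ near the ring and has bounded support in $\mathbf r$. Its Fourier representation expresses the coefficient of $\alpha^\dagger_{\mathbf p'}c_2$ in $Z_{1\mathbf p}$ as a superposition, of bounded total weight, of terms

$$\frac1\Omega\int_0^\infty d\tau\,e^{-\tau\epsilon_1}e^{-\tau\epsilon_2}F_1(1)F_2(2)F_3(\mathbf p)F_4(\mathbf p'),\qquad|F_i|\le1 .$$

At fixed $\tau$, we use $\epsilon_1e^{-2\tau\epsilon_1}\le1/\tau$. At fixed $\mathbf p$, the sum over $\mathbf p_1$ then runs over the Fourier components of a product $\alpha^\dagger(\mathbf x)c(\mathbf x)$ of a low and a high field. Parseval's identity and Eq. (5) bound this sum of squared norms by $C\rho_L\Omega^{-1}\tau^{-1}e^{-2\tau\lambda}N_H$. The sum over $\mathbf p$ supplies a factor $\rho_L\Omega$. Minkowski's inequality now gives

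$$\sum_{1,\mathbf p}\epsilon_1\|Z_{1\mathbf p}\Psi\|^2\le C\rho_L^2N_H\Big(\int_0^\infty\frac{e^{-\tau\lambda}}{\sqrt\tau}\,d\tau\Big)^2\le C\lambda N_H. \tag{23}$$

By Eq. (18), all the errors are $o(\rho^2\Omega)$. With $\mathcal K_L$ the kinetic energy of the low modes, we have shown that

$$\langle\mathcal H\rangle\ge\langle\mathcal K_L\rangle+\sum_{\mathbf q}G(\mathbf q_\perp)\|B_{\mathbf q}\Psi\|^2-o(\rho^2\Omega), \tag{24}$$

where

$$G=2\,{\rm Re}\langle t_{\mathbf q},w_{\mathbf q}\rangle-\langle y_{\mathbf q},(1+A_{\mathbf q_\perp})y_{\mathbf q}\rangle-\eta\|t_{\mathbf q}\|^2 .$$

If $y$ is the maximizer in Eq. (10) multiplied by a cutoff $0\le\zeta(\mathbf q_\perp)\le1$, and $\eta=0$, then $G=(2\zeta-\zeta^2)\Gamma$. The maximizer is continuous, so this $y$ can be approximated uniformly by smooth functions. We can therefore make $G$ approach $\Gamma$ locally uniformly on the annulus while keeping it uniformly bounded.

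### B. Reduction to mean field

Divide the ring into $J$ equal sectors. Choose real smooth functions $\xi_j(\phi)$, translates of one another, with $\sum_j\xi_j^2=1$. The support of $\xi_j$ is an arc $I_j$ that contains sector $j$ and is at most twice as long.

Let $G_{ij}$ be the minimum of $G$ over ring pairs with angles in $I_{i+n}\times I_{j+n}$, for all $n$. This symmetric matrix depends only on $i-j$. For large $J$ it vanishes whenever the two arcs contain parallel or opposite directions.

The step function $G_{ij}$ approximates $\Gamma(\phi-\phi')$ boundedly, and uniformly away from $\theta=0,\pi$. Given $\delta>0$, we therefore fix $y$, $\eta$, and $J$ so that the two kernels differ by less than $\delta$ as operators on $L^2$ of the circle. These choices are made before the limits in $\Omega$, $\rho$, and $M$.

Define $\alpha_j(\mathbf x)=\Omega^{-1/2}\sum_{\rm low}\xi_j(\phi)e^{i\mathbf p\cdot\mathbf x}\alpha_{\mathbf p}$ and

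$$\mathcal W=\frac12\sum_{ij}G_{ij}\int d^3x\,\alpha_i^\dagger\alpha_j^\dagger\alpha_j\alpha_i=\frac12\sum_{ij,\mathbf q}G_{ij}P_{\mathbf q}[\xi_i\otimes\xi_j]^\dagger P_{\mathbf q}[\xi_i\otimes\xi_j]. \tag{25}$$

Suppose $G_{ij}\neq0$, with $I_i$ ahead of $I_j$. After antisymmetrizing the kernel, Eq. (19) lets us replace $P_{\mathbf q}[\xi_i\otimes\xi_j]$ by $\xi_i(\phi_+)\xi_j(\phi_-)B_{\mathbf q}$, with an error $C\lambda^{3/2}N$ in $\langle\mathcal W\rangle$. Since $\sum_{ij}G_{ij}\xi_i^2(\phi_+)\xi_j^2(\phi_-)\le G$, Eq. (24) implies

$$\langle\mathcal H\rangle\ge\langle\mathcal K_L+\mathcal W\rangle-o(\rho^2\Omega).$$

When $G_{ij}\ne0$, the map from the two angles to the total momentum is one-to-one on $I_i\times I_j$, with nonzero Jacobian. Momentum conservation thus limits the momentum transfer in Eq. (25) to $k\le k_\lambda=C\sqrt\lambda$. For sector densities $n=(n_j)$ we accordingly put

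$$W(n,n)=\frac1\Omega\sum_{ij,\,k\le k_\lambda}G_{ij}\overline{\hat n_i(\mathbf k)}\,\hat n_j(\mathbf k),\qquad\|n_j\|^2=\frac1\Omega\sum_{k\le k_\lambda}|\hat n_j(\mathbf k)|^2,$$

and $\|n\|^2=\sum_j\|n_j\|^2$. Then $|W(n,n)|\le C\|n\|^2$.

Let $\pi_{j\mathbf x}$ be the orbital annihilated by $\alpha_j(\mathbf x)$. The operators $|\pi_{j\mathbf x}\rangle\langle\pi_{j\mathbf x}|\,d^3x$ add up to the projector on the low modes. Together with the projector on the high modes, they define a generalized measurement on each particle. An outcome $(j,\mathbf x)$ contributes a point mass to the density $n_j$, with squared norm at most $C\lambda^{3/2}$. A high outcome contributes nothing. The outcomes of the $N$ particles are exchangeable random variables, and $\langle\mathcal W\rangle$ is their mean pair energy.

Divide the particles into a first group of $N'=\lceil\rho^{1/4}N\rceil$ and a second of $N''=N-N'$. Let $\tilde n'$ and $\tilde n$ be their measured densities. Conditioned on the outcomes of the first group, the second is in a fermionic state. Its one-body density matrix, restricted to the low modes, obeys $0\le\gamma\le1$. The conditional mean of $\tilde n$ is

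$$n_j(\mathbf x)=\langle\pi_{j\mathbf x},\gamma\,\pi_{j\mathbf x}\rangle .$$

For exchangeable vectors $v_i$ and real coefficients with $\sum a_i=0$,

$$\mathbb E\Big\|\sum a_iv_i\Big\|^2=\sum a_i^2\;\mathbb E\big(\|v_1\|^2-\langle v_1,v_2\rangle\big).$$

A conditional mean minimizes the mean square error, so

$$\mathbb E\|\tilde n-n\|^2\le\mathbb E\|\tilde n-(N''/N')\tilde n'\|^2\le C\lambda^{3/2}\rho^{-1/4}N=o(\rho^2\Omega). \tag{26}$$

Also, $\mathbb EW(\tilde n,\tilde n)=\mathbb EW(n,n)+\mathbb EW(\tilde n-n,\tilde n-n)$.

Since $G_{ii}=0$, there is no self-energy, and $\frac12\mathbb EW(\tilde n,\tilde n)$ equals $\langle\mathcal W\rangle$ times $N''(N''-1)/[N(N-1)]$. Replacing this factor by one costs $C\rho^{1/4}\lambda N$, by Eq. (19). Dropping the kinetic energy of the first group, we arrive at

$$\langle\mathcal H\rangle\ge\mathbb E\Big[{\rm Tr}\,\epsilon_-\gamma+\tfrac12W(n,n)\Big]-o(\rho^2\Omega). \tag{27}$$

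### C. Stiffness of the Fermi torus

The density matrix in Eq. (27) need not be translation invariant, so we need the kinetic cost of an arbitrary density modulation. For $0\le\mu<\lambda$, let $\Pi$ project on $\epsilon_-<\mu$, and put $Q=\gamma-\Pi$. Let $\delta n_j$ be the sector density of $Q$, and define

$$T_j=\sum_{\mathbf p}\xi_j^2(\epsilon_--\mu)Q_{\mathbf p\mathbf p}=\sum_{\mathbf p}\xi_j^2|\epsilon_--\mu|\,|Q_{\mathbf p\mathbf p}|.$$

The density of states weighted by $\xi_j^2$ is $D=1/(4\pi J)$. Following Ref. [12], we split $\delta n_j=n^+-n^-+n^{\rm od}$ into particle, hole, and off-diagonal parts.

For the particle part, $n^+(\mathbf x)=\|Q_+^{1/2}\pi_{j\mathbf x}\|^2$, where $Q_+=(1-\Pi)Q(1-\Pi)$ lies between $0$ and $1-\Pi$. Split $\pi_{j\mathbf x}$ at energy $\mu+E$. The triangle inequality gives

$$\sqrt{n^+}\le\sqrt{n^+_{>E}}+\sqrt{DE+o(1)},$$

where $n^+_{>E}$ is the density from the upper part. The integral of $n^+_{>E}$ over $E$ and $\mathbf x$ is the particle contribution to $T_j$. The same argument applies to holes. Since $\int_0^\infty(\sqrt n-\sqrt{DE})_+^2\,dE=n^2/6D$, and all densities are at most $C\lambda$,

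$$\int d^3x\,(n^+-n^-)^2\le\int d^3x\,\big[(n^+)^2+(n^-)^2\big]\le6DT_j+o(\Omega). \tag{28}$$

The off-diagonal part is $\hat n^{\rm od}(\mathbf k)=\sum\xi\xi'Q_{\mathbf p'\mathbf p}$. Here $\mathbf p'=\mathbf p+\mathbf k$, primes denote values at $\mathbf p'$, and the two momenta lie on opposite sides of the Fermi surface. Apply the Schwarz inequality with the weights $\xi^2(|\epsilon-\mu|+\tau)+\xi'^2(|\epsilon'-\mu|+\tau)$, where $\tau>0$. From $\gamma^2\le\gamma$ we have $\sum_{\mathbf p'\ne\mathbf p}|Q_{\mathbf p'\mathbf p}|^2\le|Q_{\mathbf p\mathbf p}|$. Thus

$$\|n^{\rm od}\|^2\le2(T_j+C\tau\lambda\Omega)\max_{k\le k_\lambda}\Lambda(\mathbf k),\qquad\Lambda(\mathbf k)=\frac1\Omega\sum_{\rm opposite}\frac{\max(\xi^2,\xi'^2)}{|\epsilon-\epsilon'|+2\tau}. \tag{29}$$

As $\Omega\to\infty$, $\Lambda$ converges uniformly to an integral bounded by

$$\int_0^1dx\int\frac{d^3p}{(2\pi)^3}\big[\xi_j^2(\phi)+C\sqrt\lambda\big]\,\delta\big(\mu-(1-x)\epsilon-x\epsilon'\big).$$

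At fixed $\phi$, the function $(1-x)\epsilon+x\epsilon'$ of $(p_\perp,p_z)$ has Hessian at least $2-C\lambda$ near the ring. In polar coordinates $(\varrho,\vartheta)$ about its minimum, its radial derivative is therefore at least $(2-C\lambda)\varrho$. Its density of states in that plane is then at most $\pi(1+C\lambda)$. Since $p_\perp=1+O(\sqrt\lambda)$, we find $\Lambda\le D(1+C\sqrt\lambda)$ in the limit.

We now let $\tau\to0$ and combine Eqs. (28) and (29) by the triangle inequality. Because $(\sqrt6+\sqrt2)^2=2/c_*$,

$$T_j\ge2\pi J\,(c_*-C\sqrt\lambda)\,\|\delta n_j\|^2-o(\Omega). \tag{30}$$

### D. The ground-state energy

First take $\mu=0$. There are no holes and no off-diagonal terms, and Eq. (28) gives $T_j\ge(2\pi J/3)\int n_j^2-o(\Omega)$. The restriction on momentum transfer also gives $W(n,n)=\sum G_{ij}\int n_in_j$.

At each $\mathbf x$, set $\nu=Jn_j(\mathbf x)$ on sector $j$, and use the homogeneity of the functional in Eq. (12). Up to $o(\Omega)$, the bracket in Eq. (27) is at least

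$$(1-C\delta)\,\mathcal E_{1/3}\int d^3x\,\Big(\sum_jn_j\Big)^2\ge(1-C\delta)\,\mathcal E_{1/3}\,({\rm Tr}\,\gamma)^2/\Omega .$$

By Eq. (18), $\mathbb E\,{\rm Tr}\,\gamma=(N''/N)(N-N_H)=[1-o(1)]N$. Jensen's inequality and $\delta\to0$ complete the proof of Eq. (13).

Now assume Eq. (14) and take $\mu=4\pi\rho$, so that each sector density of $\Pi$ tends to $\rho/J$. Put $\bar G=J^{-1}\sum_jG_{ij}$, which is within $\delta$ of $\Gamma_0$. Up to $o(\Omega)$, the bracket in Eq. (27) equals

$$\Big(2\pi+\frac{\bar G}2\Big)\rho^2\Omega+(\mu+\bar G\rho)\,{\rm Tr}\,Q+\sum_jT_j+\frac12W(\delta n,\delta n). \tag{31}$$

The second term has mean $o(\rho^2\Omega)$. The choice of $G_{ij}$ gives

$$W(\delta n,\delta n)\ge J\big(\inf_l\Gamma_l-\delta\big)\|\delta n\|^2 .$$

In our units Eq. (14) reads $\inf_l\Gamma_l>-4\pi c_*$. By Eq. (30), the last two terms of Eq. (31) are thus at least $\sigma\sum_jT_j-o(\Omega)$, with $\sigma>0$ independent of small $\delta$. Hence

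$$\langle\mathcal H\rangle\ge\Big(2\pi+\frac{\Gamma_0}2-\delta\Big)\rho^2\Omega+\sigma\,\mathbb E\sum_jT_j-o(\rho^2\Omega). \tag{32}$$

Together with the upper bound for $\nu=1$, this proves Eq. (2). It also shows that

$$\sum_{\mathbf p\ {\rm low}}|\epsilon_--\mu|\,\big|(N''/N)\,n_{\mathbf p-}-\Pi_{\mathbf p\mathbf p}\big|\le(\delta/\sigma)\rho^2\Omega+o(\rho^2\Omega).$$

The shell $|\epsilon_--\mu|\le\sqrt\delta\,\mu$ contains $O(\sqrt\delta N)$ modes. Outside it, the last bound limits the total deviation of the low occupations to $O(\sqrt\delta N)+o(N)$. Since $N_H=o(N)$, Eq. (15) follows.

## VI. Range of validity

For a central, spin-independent potential $v(r)$, condition (14) can be checked from the scattering length alone. Insert $\varphi=\varphi_0(r)w$ into Eq. (8), with $\varphi_0$ real. Since $K_{\mathbf q}w=0$, the double commutator of $K_{\mathbf q}$ with $\varphi_0$ gives

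$$\Gamma\le\int d^3r\,\Big[\frac{|\nabla\varphi_0|^2}m+v(1-\varphi_0)^2\Big]|w|^2,\qquad|w|^2=1-\cos^2\frac\theta2\,\cos(2\mathbf k_0\cdot\mathbf r).$$

Without the factor $|w|^2$, the infimum of this integral is $4\pi a/m$. Therefore $0\le\Gamma\le(2\pi a/m)(3+\cos\theta)$. Integrating against the negative part of $\cos l\theta$ gives $\Gamma_l\ge-6a/m$. Equations (2) and (15) consequently hold whenever

$$\kappa a<\pi c_*/3=0.1402\ldots, \tag{33}$$

whatever the shape and range of the potential.

For the regularized contact interaction with $\kappa R\ll1$, the momenta $k\sim1/R$ in the ladder integral give $\Gamma\le CR/m$. Condition (14) again holds, and the equation of state is

$$e(\rho)=\frac{\pi\rho^2}{m\kappa}\left[1+2\kappa a\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{\hat\chi(k_0)^2\sin^2(\theta/2)}{1+\kappa aS(\theta)}\right]+o(\rho^2). \tag{34}$$

For $\kappa R\to0$, its first-order term is the shift $\pi a\rho^2/m$ of Ref. [7].

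A condition of the form (14) is necessary. If some $\Gamma_l<-2\pi/m\kappa$, then $\nu=1+\cos l\phi$ lowers the functional in Eq. (12), and Eq. (13) contradicts Eq. (2). Our criterion thus differs from this Pomeranchuk threshold only by the factor $c_*$.

The failure does occur. In units $2m=\kappa=1$, take $v=R^{-2}v_1(r/R)$ with $v_1\ne0$ fixed, so that $a\propto R$, and let $R\to\infty$. For $\pi/3\le\theta\le2\pi/3$, Eq. (9) and Hardy's inequality give $\|A_{\mathbf q}\|\le C$, while $|w|^2\ge1/4$. Equation (10) then gives $\Gamma_0\ge R/C$.

For small angles, antisymmetrize the trial function whose Fourier transform is $R^3\hat\varphi_1(R(\mathbf k-\mathbf k_0))\,u_{\mathbf q/2+\mathbf k}\otimes u_{\mathbf q/2-\mathbf k}$, with $\hat\varphi_1$ smooth and compactly supported. Expanding about $\mathbf k_0$ gives, uniformly in $\theta$,

$$\Gamma\le2R\int d^3r\,\big[|\mathbf p\cdot\nabla\varphi_1|^2+|\mathbf p'\cdot\nabla\varphi_1|^2+2|\partial_z\varphi_1|^2+v_1|1-\varphi_1|^2\big]+O(1).$$

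At $\theta=0$ only two components of the gradient appear, and a logarithmic cutoff in those directions makes the integral arbitrarily small. For any $\delta$, we thus have $\Gamma\le\delta R+O(1)$ on an interval of angles independent of $R$. Concentrating $\nu$ on such an arc shows that $\mathcal E_1=o(R)$, far below the value in Eq. (2).

Several questions remain open. When Eq. (14) fails, we have only the bounds (13), and we do not determine the order in the ground state. The result concerns the leading term in the density and does not exclude pairing at a lower energy scale. Finally, the proof requires a bounded repulsion. It does not cover hard cores, or the zero-range limit at fixed $a$, where two-body bound states exist [15] and the repulsive gas is no longer the ground state.
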